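# A short proof that the idempotent completion of an $n$-exangulated category is $n$-exangulated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klapproth, Msapato and Shah proved that the idempotent completion of an $n$-exangulated category is $n$-exangulated and has the expected 2-universal property. We give a short proof from the definitions. Every distinguished $n$-exangle of the completion becomes one of the original category after adding a contractible complex, and the first term of that complex can be prescribed. Each of the axioms (EA1) and (EA2) then follows from a single use of the same axiom in the original category. The proof is uniform in $n\ge 1$ and also covers the weak idempotent completion.

## 1. Introduction

Fix $n\ge1$ and an $n$-exangulated category $(\mathcal C,\mathbb E,\mathfrak s)$ in the sense of Herschend–Liu–Nakaoka [HLN]. The definitions are recalled in §2. We write $a\delta c$ for $\mathbb E(c,a)(\delta)$.

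The idempotent completion $\widetilde{\mathcal C}$ has as objects the pairs $(A,e)$, with $e$ an idempotent endomorphism of $A\in\mathcal C$. A morphism $(A,e)\to(B,e')$ is a map $f\colon A\to B$ with $e'f=f=fe$. This category is additive and idempotent complete. We regard $\mathcal C$ as a full subcategory through $A=(A,1)$, so that $A=(A,e)\oplus(A,1-e)$. The formula
$$\mathbb F\big((C,e'),(A,e)\big)=\{\delta\in\mathbb E(C,A): e\delta=\delta=\delta e'\},$$
with morphisms acting as they do on $\mathbb E$, defines a biadditive functor on $\widetilde{\mathcal C}$ extending $\mathbb E$.

**Theorem A** (Klapproth–Msapato–Shah [KMS, Theorem A]).

1. *Let $\delta\in\mathbb F((C,e'),(A,e))$ and $\mathfrak s(\delta)=[S]$. There is an idempotent chain map $e_\bullet\colon S\to S$ with $e_0=e$ and $e_{n+1}=e'$. The class $\mathfrak t(\delta)=[(S,e_\bullet)]$ of its image is independent of the choices, and $(\widetilde{\mathcal C},\mathbb F,\mathfrak t)$ is an idempotent complete $n$-exangulated category.*
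2. *The inclusion $\mathcal C\to\widetilde{\mathcal C}$, with the identity on extensions, is $n$-exangulated. It is 2-universal: for every idempotent complete $n$-exangulated category $\mathcal C'$,*
   - *(i) every $n$-exangulated functor $\mathcal C\to\mathcal C'$ extends to an $n$-exangulated functor $\widetilde{\mathcal C}\to\mathcal C'$;*
   - *(ii) given two $n$-exangulated functors $\widetilde{\mathcal C}\to\mathcal C'$, every $n$-exangulated natural transformation between their restrictions to $\mathcal C$ extends uniquely to one between the functors.*

Part 2 gives the universal property of [KMS, Theorem 4.39], with the comparison isomorphism equal to the identity.

### Previous results

The corresponding results were known for:

- triangulated categories, by Balmer–Schlichting [BS];
- exact categories, see Bühler [Bü, Proposition 6.13];
- extriangulated categories, which is the case $n=1$, by Msapato [Ms] and Wang–Wei–Zhang–Zhao [WWZZ];
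- $(n+2)$-angulated categories, by Lin [Li].

The only proof of the general theorem known to us is that of [KMS], on which the later paper [BHSS] builds.

### What is new

The contribution is a simpler proof. It uses no earlier result about $n$-exangulated categories. It rests on two operations: cancelling a contractible complex (Lemma 2), and adding one whose first term is prescribed (Lemma 4, "padding").

| Step | In [KMS] | Here |
|---|---|---|
| Construction of $\mathfrak t$ | Polynomial lifting of idempotents (4.8–4.13) | Cancel two trivial complexes |
| (EA1) | Completion of partial lifts, a second idempotent lifting with cases $n=1$ and $n\ge2$, a normal form for inflations, and an exact sequence of extension groups (4.23–4.26) | Pad twice, compose, cancel |
| (EA2) | Making a good lift commute with idempotents, and the homotopy invariance results for good lifts from [HLN] (4.27–4.30) | Pad, take any good lift, cancel |
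| Weak idempotent completion | A separate argument (§5) | The same proof |

Several ideas come from earlier work. Defining the new structure by retracts follows [BS], [Bü] and [Li]. Our cancellation of contractible summands, in particular from mapping cones, adapts Lin's argument [Li, §2]; compare also [Kl, §2]. In Lin's setting every morphism is an inflation, so (EA1) does not arise. Degree-by-degree padding occurs in Haugland's work on dense subcategories [Ha, Proposition 3.9]. Our treatment of the last term is the classical Euler characteristic argument, as in [Wa] and [Th]. Lemma 1(c) is essentially [HLN, Proposition 2.21], and we include a short proof.

## 2. Definitions

Consider an additive category with a biadditive functor $\mathbb E$. Extensions between direct sums are matrices, and they multiply with matrices of morphisms in the usual way.

Unless stated otherwise, complexes are concentrated in degrees $0,\dots,n+1$, with differentials $d_k\colon X_k\to X_{k+1}$. The *ends* of a chain map $f$ are $(f_0,f_{n+1})$, and $\sim$ denotes chain homotopy. For complexes with the same end terms, $[X]=[Y]$ means that there are mutually inverse homotopy equivalences between them with ends $(1,1)$. For $0\le k\le n$, let $T^k(P)$ be the contractible complex $P\xrightarrow{1}P$ in degrees $k,k+1$.

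An *attached complex* is a complex $X$ with an extension $\delta_X\in\mathbb E(X_{n+1},X_0)$ such that $d_0\delta_X=0$ and $\delta_Xd_n=0$. A *morphism* of attached complexes is a chain map $f\colon X\to Y$ with $f_0\delta_X=\delta_Yf_{n+1}$. A null-homotopic map $dh+hd$ has ends $(h_1d_0,\,d_nh_{n+1})$, so
$$f\sim0\quad\Longrightarrow\quad f_0\delta_X=0=\delta_Yf_{n+1}.\tag{H}$$
Contractible complexes always carry the zero extension.

An attached complex $X$ is an *$n$-exangle* if the following conditions hold for all objects $Q$, where $d_{-1}$ and $d_{n+1}$ are read as $\delta_X$:

- for $0\le k\le n$, every $u\colon X_k\to Q$ with $ud_{k-1}=0$ factors through $d_k$;
- for $1\le k\le n+1$, every $u\colon Q\to X_k$ with $d_ku=0$ factors through $d_{k-1}$.

Let $\mathfrak s$ assign to each $\delta\in\mathbb E(C,A)$ a class $[X]$ with $X_0=A$ and $X_{n+1}=C$. Call a pair $(X,\delta_X)$ *distinguished* if $\mathfrak s(\delta_X)=[X]$. Its first differential is then an *inflation* and its last a *deflation*. The assignment $\mathfrak s$ is an *exact realisation* if it satisfies:

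- **(R0)** For distinguished $X,Y$, every pair $(a,c)$ with $a\delta_X=\delta_Yc$ has a *lift*, that is, a chain map $X\to Y$ with ends $(a,c)$.
- **(R1)** Every distinguished pair is an $n$-exangle.
- **(R2)** All $T^0(A)$ and $T^n(A)$ are distinguished.

The category is *$n$-exangulated* if, in addition, the following two axioms and their duals hold.

- **(EA1)** A composite of inflations is an inflation.
- **(EA2)** If $X,Y$ are distinguished, $X_0=Y_0$ and $\delta_X=\delta_Yc$, then $(1,c)$ has a *good lift*. This is a lift $f$ for which the complex
$$M(f)=\big(X_1\to X_2\oplus Y_1\to\cdots\to X_{n+1}\oplus Y_n\to Y_{n+1}\big),\qquad d=\begin{pmatrix}-d^X&0\\ f&d^Y\end{pmatrix},$$
with the extension $d_0^X\delta_Y$, is distinguished.

An *$n$-exangulated functor* $(G,\Psi)$ is an additive functor $G$ with a natural transformation $\Psi\colon\mathbb E\Rightarrow\mathbb E'(G-,G-)$, such that $(GX,\Psi(\delta_X))$ is distinguished whenever $X$ is. A natural transformation $\beta\colon(G,\Psi)\Rightarrow(H,\Theta)$ is *$n$-exangulated* if $\beta_A\Psi(\delta)=\Theta(\delta)\beta_C$ for all $\delta\in\mathbb E(C,A)$.

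## 3. Extending an $n$-exangulated structure

Throughout this section we assume the following.

- $\mathcal D$ is an additive category with a biadditive functor $\mathbb E$.
- $\mathcal D$ is *weakly idempotent complete*: split epimorphisms have kernels or, equivalently, split monomorphisms have cokernels.
- $\mathcal C\subseteq\mathcal D$ is a full additive subcategory, and each $A\in\mathcal D$ has a *complement*, meaning an object $P\in\mathcal D$ with $A\oplus P\in\mathcal C$.
- $(\mathcal C,\mathbb E|_{\mathcal C},\mathfrak s)$ is $n$-exangulated.

When a direct sum is isomorphic to an object of $\mathcal C$, we take such an object as the direct sum.

Call the $\mathfrak s$-distinguished $n$-exangles **old**. Call an attached complex $X$ in $\mathcal D$ **admissible** if it is a homotopy retract of an old one: there are morphisms $X\xrightarrow{i}S\xrightarrow{p}X$ with $S$ old and $pi\sim1$. Contractible complexes are admissible. Admissibility passes to homotopy retracts, so it is preserved by taking direct summands and by adding contractible complexes.

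**Theorem B.** *The admissible complexes are the distinguished $n$-exangles of an $n$-exangulated structure $(\mathcal D,\mathbb E,\mathfrak t)$.*

The hypotheses and the definition of admissibility are self-dual, so we may use the dual of anything we prove.

### The realisation

**Lemma 1.** *Let $X$ and $Y$ be admissible.*

- *(a) $X$ is an $n$-exangle in $\mathcal D$.*
- *(b) Every pair $(a,c)$ with $a\delta_X=\delta_Yc$ has a lift $X\to Y$.*
- *(c) If $X$ and $Y$ have the same end terms and $\delta_X=\delta_Y$, then $[X]=[Y]$.*
- *(d) If all terms of $X$ lie in $\mathcal C$, then $X$ is old.*

*Proof.* Choose $X\xrightarrow{i}S\xrightarrow{p}X$ and $Y\xrightarrow{j}S'\xrightarrow{q}Y$ as in the definition.

(a) The old complex $S$ is an $n$-exangle in $\mathcal D$, because every test object $Q$ is a summand of an object of $\mathcal C$. Write $1_X=pi+dh+hd$. Let $u\colon X_k\to Q$ satisfy $ud_{k-1}=0$, where $0\le k\le n$. Since $p$ is a morphism, $up_kd^S_{k-1}=0$, so $up_k=vd_k^S$ for some $v$. Hence
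$$u=up_ki_k+uh_{k+1}d_k=(vi_{k+1}+uh_{k+1})d_k.$$
The other condition is dual.

(b) By (R0) in $\mathcal C$, the pair $(j_0ap_0,\ j_{n+1}cp_{n+1})$ has a lift $g\colon S\to S'$. Put $f=qgi$. By (H), $p_0i_0\delta_X=\delta_X$ and $q_0j_0\delta_Y=\delta_Y$. Therefore
$$\delta_Yf_{n+1}=f_0\delta_X=q_0j_0a\delta_X=q_0j_0\delta_Yc=\delta_Yc=a\delta_X.$$
By (a), we can write $a-f_0=t_1d_0$ and $c-f_{n+1}=d_nt_{n+1}$. Set the other $t_k$ equal to zero. Then $f+dt+td$ has ends $(a,c)$.

(c) By (b), there are $u\colon X\to Y$ and $v\colon Y\to X$ with ends $(1,1)$. The map $w=1-vu$ has ends $(0,0)$.

Suppose a chain map $z\colon X\to X$ vanishes in degrees below $k$, where $1\le k\le n$. Then $z_kd_{k-1}=0$, so $z_k=td_k$ for some $t$. Modifying $z$ by the homotopy with single component $t$ makes it vanish in degree $k$ too. Thus $w$ is homotopic to a map concentrated in degree $n+1$. Dually, it is homotopic to one concentrated in degree $0$. Composing these gives $w^2\sim0$.

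So $(1+w)v$ is a left homotopy inverse of $u$, with ends $(1,1)$. By symmetry $uv$ is a homotopy equivalence, so $u$ also has a right homotopy inverse. The left inverse is therefore two-sided.

(d) Apply (c) to $X$ and an old complex with extension $\delta_X$, and use that $\mathcal C$ is full. ∎

**Lemma 2 (cancellation).** *Let $X$ be admissible and $K$ contractible. Let $q\colon X\to K$ be a chain map that is a split epimorphism in each degree. Then $q$ has a section, and every section gives a decomposition $X=\ker q\oplus K$ with $\delta_X=\delta'\oplus0$. In particular, $\ker q$ is admissible, with the unique extension that makes its inclusion a morphism.*

*Dually, the cokernel of a degreewise split monomorphism $K\to X$ is admissible, with the unique extension that makes the quotient map a morphism.*

*Proof.* Choose $s_k$ with $q_ks_k=1$, and write $1_K=dh+hd$. The chain map $d(sh)+(sh)d$ is a section of $q$. Any section $\sigma$ gives $X=\ker q\oplus K$ as complexes, by weak idempotent completeness. Both $q$ and $\sigma$ are null-homotopic, since $K$ is contractible. So (H) gives $q_0\delta_X=0$ and $\delta_X\sigma_{n+1}=0$, which means that $\delta_X=\delta'\oplus0$. ∎

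**Lemma 3 (existence).** *Let $\delta\in\mathbb E(C,A)$, and let $P,Q$ be complements of $A,C$. Let $S$ be old, with $\delta_S=\delta\oplus0\in\mathbb E(C\oplus Q,A\oplus P)$. Then these decompositions of the end terms extend to a decomposition*
$$S=X\oplus T^0(P)\oplus T^n(Q),$$
*where $X$ is admissible and $\delta_X=\delta$.*

*Proof.* Let $\iota$ and $\pi$ be the inclusion and projection of the summand $P$ of $S_0$. Since $\pi\delta_S=0$, we have $\pi=vd_0$ for some $v$. The chain map $(\pi,v,0,\dots)\colon S\to T^0(P)$ has the section $(\iota,d_0\iota,0,\dots)$. By Lemma 2, $S=S'\oplus T^0(P)$, where $S'$ is admissible with extension $(\delta\ \ 0)\in\mathbb E(C\oplus Q,A)$. As $S'$ is an $n$-exangle, the dual argument splits $T^n(Q)$ off $S'$. ∎

Define $\mathfrak t(\delta)=[X]$, where $X$ is any admissible complex with $\delta_X=\delta$. Such an $X$ exists by Lemma 3, and its class is unique by Lemma 1(c).

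Every other representative of this class is admissible too. Indeed, suppose that $u\colon X\to Y$ and $v\colon Y\to X$ exhibit $[X]=[Y]$. Then $d_0^Y\delta=u_1d_0^X\delta=0$ and $\delta d_n^Y=\delta d_n^Xv_n=0$. So $(Y,\delta)$ is an attached complex, and it is a homotopy retract of $X$.

Thus "$\mathfrak t$-distinguished" means exactly "admissible". Axioms (R0) and (R1) are Lemma 1(b) and (a). Axiom (R2) holds because contractible complexes are admissible.

### Padding

**Lemma 4 (padding).** *Let $X$ be admissible, and let $P$ be any complement of $X_0$. There is a contractible complex $K$ with $K_0=0$ such that $X\oplus T^0(P)\oplus K$ is old.*

*Proof.* Put $P_0=P$. For $k=1,\dots,n$, choose a complement $P_k$ of $X_k\oplus P_{k-1}$. The admissible complex
$$Z=X\oplus T^0(P_0)\oplus T^1(P_1)\oplus\dots\oplus T^n(P_n)$$
then has $Z_0,\dots,Z_n\in\mathcal C$.

By Lemmas 3 and 1(c), there is a homotopy equivalence from $Z$ to a complex with all terms in $\mathcal C$. Its ordinary mapping cone is a bounded contractible complex. Let $h$ be a contraction of it. On the direct sum of all terms of the cone, $(d+h)^2=1+h^2$ is invertible, because $h$ is nilpotent. So $d+h$ is an isomorphism from the sum of the even terms to the sum of the odd terms.

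The object $Z_{n+1}$ occurs once in the cone, and all the other summands lie in $\mathcal C$. Hence $Z_{n+1}\oplus U\cong V$ for some $U,V\in\mathcal C$. Now $Z\oplus T^n(U)$ has all its terms in $\mathcal C$, so it is old by Lemma 1(d). Take $K=T^1(P_1)\oplus\dots\oplus T^n(P_n)\oplus T^n(U)$. ∎

### Proof of (EA1)

Let $f\colon A\to B$ and $g\colon B\to C$ be $\mathfrak t$-inflations, and let $P$ be a complement of $A$. Padding an admissible complex that begins with $f$ gives an $\mathfrak s$-inflation
$$A\oplus P\xrightarrow{f\oplus1}B\oplus P\hookrightarrow B\oplus P\oplus Q.$$
In particular, $P\oplus Q$ is a complement of $B$. Padding for $g$ with this complement gives an $\mathfrak s$-inflation
$$B\oplus P\oplus Q\xrightarrow{g\oplus1\oplus1}C\oplus P\oplus Q\hookrightarrow C\oplus P\oplus Q\oplus R.$$
Put $W=Q\oplus R$. By (EA1) in $\mathcal C$, the composite
$$\begin{pmatrix}gf&0\\0&1\\0&0\end{pmatrix}\colon A\oplus P\longrightarrow C\oplus P\oplus W$$
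is the first differential $d_0$ of an old complex $Z$.

The projection $\pi_W\colon Z_1\to W$ kills $d_0$. So $\pi_W=vd_1$ for some $v\colon Z_2\to W$, and $v$ is a split epimorphism. Together with the projections $Z_0\to P$ and $Z_1\to P\oplus W$, it forms a degreewise split epimorphism of complexes
$$Z\longrightarrow T^0(P)\oplus T^1(W).$$
The kernel is admissible by Lemma 2, and its first differential is $gf\colon A\to C$. ∎

### Proof of (EA2)

Let $X,Y$ be admissible, with $X_0=Y_0$ and $\delta_X=\delta_Yc$. Pad both, using the same complement $P$ of $X_0$, to get old complexes
$$\bar X=X\oplus T^0(P)\oplus K,\qquad \bar Y=Y\oplus T^0(P)\oplus L,\qquad K_0=L_0=0.$$
Then $\delta_{\bar X}=\delta_{\bar Y}(c\oplus0)$. By (EA2) in $\mathcal C$, the pair $(1,c\oplus0)$ has a good lift $\bar f\colon\bar X\to\bar Y$. Its component $f\colon X\to Y$ is a lift of $(1,c)$. We show that $f$ is good.

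As a graded object,
$$M(\bar f)=M(f)\oplus N\oplus L\oplus K[1].$$
Here $N$ consists of the copy of $P$ in $\bar X_1$, placed in degree $0$, and the copy of $P$ in $\bar Y_1$, placed in degree $1$. The contractible complex $K[1]$ has $K_{k+1}$ in degree $k$ and differential $-d^K$.

Since $\bar f_0=1$, we have $\bar f_1d_0^{\bar X}=d_0^{\bar Y}$. So $\bar f_1$ maps the first copy of $P$ identically onto the second. Both copies are killed by $d_1$, and hence $N\cong T^0(P)$ is a subcomplex of $M(\bar f)$. The form of the cone differential also shows that $L$ is a subcomplex and that the projection $q\colon M(\bar f)\to K[1]$ is a chain map. Consequently, as complexes,
$$M(f)=(\ker q)/(N\oplus L).$$
Since $M(\bar f)$ is old, Lemma 2 and its dual show that $M(f)$ is admissible, with the induced extension.

The extension $d_0^{\bar X}\delta_{\bar Y}$ of $M(\bar f)$ has the block $d_0^X\delta_Y\in\mathbb E(Y_{n+1},X_1)$, and all its other blocks vanish. The induced extension on $M(f)$ is therefore $d_0^X\delta_Y$, as required. ∎

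The duals of (EA1) and (EA2) follow by duality. This proves Theorem B.

## 4. Proof of Theorem A

**Part 1.** Apply Theorem B to $\mathcal C\subseteq\widetilde{\mathcal C}$ and $\mathbb F$. It remains to identify the resulting realisation with the one in the statement.

Let $\delta\in\mathbb F((C,e'),(A,e))$ and $\mathfrak s(\delta)=[S]$. Apply Lemma 3 with $P=(A,1-e)$ and $Q=(C,1-e')$. The projection of $S$ onto its summand $X$ is an idempotent chain map with ends $(e,e')$, so such maps exist. For any such map $e_\bullet$, the image $(S,e_\bullet)$ with extension $\delta$ is a retract of the attached complex $S$. It is therefore admissible, and it represents the class $\mathfrak t(\delta)$ of Theorem B.

**Part 2.** The inclusion is $n$-exangulated because old complexes are admissible. For the universal property we use a standard fact.

> **(E)** Let $\mathcal B\subseteq\mathcal A$ be a full subcategory such that every object of $\mathcal A$ is a retract of an object of $\mathcal B$. For functors $G,H\colon\mathcal A\to\mathcal A'$, every natural transformation $\alpha\colon G|_{\mathcal B}\Rightarrow H|_{\mathcal B}$ extends uniquely to $\mathcal A$.

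To prove it, choose $A\xrightarrow{i_A}\bar A\xrightarrow{p_A}A$ with $\bar A\in\mathcal B$ and $p_Ai_A=1$, using identities when $A\in\mathcal B$. Naturality forces $\alpha_A=H(p_A)\,\alpha_{\bar A}\,G(i_A)$. This formula is natural with respect to $f\colon A\to B$, because $\alpha$ is natural with respect to $i_Bfp_A$.

Fact (E) applies both to $\mathcal C\subseteq\widetilde{\mathcal C}$ and to $\mathcal C^{\rm op}\times\mathcal C\subseteq\widetilde{\mathcal C}^{\rm op}\times\widetilde{\mathcal C}$.

(i) Let $(G,\Psi)\colon\mathcal C\to\mathcal C'$ be $n$-exangulated. For each object $(A,e)$, choose a splitting $G(e)=s_er_e$ with $r_es_e=1$, taking identities when $e=1$. (For large categories this uses global choice, as does [KMS].) Send $(A,e)$ to the splitting object, and send $f\colon(A,e)\to(B,e')$ to $r_{e'}G(f)s_e$. This extends $G$ to an additive functor $\widetilde G\colon\widetilde{\mathcal C}\to\mathcal C'$. By (E), $\Psi$ extends to $\widetilde\Psi\colon\mathbb F\Rightarrow\mathbb E'(\widetilde G-,\widetilde G-)$.

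By additivity and naturality, $(\widetilde G,\widetilde\Psi)$ preserves attached complexes, their morphisms and homotopies. It therefore sends admissible complexes to homotopy retracts of distinguished $n$-exangles of $\mathcal C'$. These are distinguished, by Lemma 1(d) applied to $\mathcal C'\subseteq\mathcal C'$.

(ii) Let $(G,\Psi),(H,\Theta)\colon\widetilde{\mathcal C}\to\mathcal C'$ be $n$-exangulated, and let $\beta$ be an $n$-exangulated natural transformation between their restrictions. By (E), it extends uniquely to a natural transformation $\beta\colon G\Rightarrow H$. The assignments
$$\delta\mapsto\beta_A\Psi(\delta)\qquad\text{and}\qquad\delta\mapsto\Theta(\delta)\beta_C\qquad(\delta\in\mathbb F(C,A))$$
are natural transformations $\mathbb F\Rightarrow\mathbb E'(G-,H-)$ that agree on $\mathcal C^{\rm op}\times\mathcal C$. By (E) they are equal, so $\beta$ is $n$-exangulated. ∎

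## 5. The weak idempotent completion

The same proof gives [KMS, Theorem 5.5]. Let $\widehat{\mathcal C}\subseteq\widetilde{\mathcal C}$ be the full subcategory of objects $(A,e)$ such that $1-e$ splits in $\mathcal C$.

**Corollary.** *The $\mathfrak t$-distinguished $n$-exangles with all terms in $\widehat{\mathcal C}$ make it a weakly idempotent complete $n$-exangulated category. Theorem A(2) holds for $\widehat{\mathcal C}$ and weakly idempotent complete targets $\mathcal C'$.*

*Proof.* Up to isomorphism, the objects of $\widehat{\mathcal C}$ are those $B$ with $B\oplus U\cong V$ for some $U,V\in\mathcal C$. If two of $B$, $B'$ and $B\oplus B'$ have this property, so does the third. Hence $\widehat{\mathcal C}$ is additive and weakly idempotent complete, and Theorem B applies to $\mathcal C\subseteq\widehat{\mathcal C}$.

In the proof of Theorem A(2), the target only needs to be weakly idempotent complete and to split the idempotents $G(e)$. For $(A,e)\in\widehat{\mathcal C}$, the idempotent $1-G(e)$ splits, so $G(e)$ splits in any weakly idempotent complete target. ∎
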